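\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The planar isotropic $L_p$ dual Minkowski problem]{A short proof of the classification for the planar isotropic $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Andrews, Li and Wan classified the positive solutions of
\[
u^{1-p}(u_\theta^2+u^2)^{\frac{q-2}{2}}(u_{\theta\theta}+u)=1\quad\text{on }\mathbb S^1
\]
for $p,q\in\mathbb R$. We give a short, self-contained proof of their theorem. The period of a solution is governed by a cubic polynomial. Once this cubic is translated so that its roots sum to zero, the monotonicity of the period follows from a two-line computation. The lower bound needed where monotonicity fails follows from the arithmetic-geometric mean inequality.
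\end{abstract}

\maketitle

\section{Introduction}

Minkowski type problems ask which measures on the sphere arise as a given geometric measure of a convex body, see \cite{Sch14}. The $L_p$ dual Minkowski problem of Lutwak, Yang and Zhang \cite{LYZ18} is a two-parameter family of such problems. It includes the $L_p$ Minkowski problem \cite{Lut93} and the dual Minkowski problem \cite{HLY16}. In the plane, with constant data, it is the equation
\begin{equation}\label{eq}
u^{1-p}(u_\theta^2+u^2)^{\frac{q-2}{2}}(u_{\theta\theta}+u)=1,\qquad u>0 .
\end{equation}
Since $u_{\theta\theta}+u>0$, a $2\pi$-periodic solution is the support function of a closed strictly convex curve, and is called \emph{embedded}. A solution which is $2\pi n$-periodic for some integer $n\ge1$ is called \emph{immersed}. For the least such $n$, its curve has total curvature $2\pi n$. We count solutions up to rotation.

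For $q=2$ and $p<1$, Eq.~\eqref{eq} describes the self-similar curves of the flow by a power of the curvature. Abresch and Langer \cite{AL86} treated $p=0$, and Andrews treated the general case.

\begin{thm}[\cite{And03}]\label{thm:And}
Let $q=2$ and $p<1$. For $p=-2$ the embedded solutions are ellipses. For $p\ne-2$ they are $u\equiv1$ and one solution of least period $2\pi/m$ for each integer $m$ with $3\le m<\sqrt{2-p}$.
\end{thm}

Uniqueness for $q\le p$ is a consequence of the maximum principle \cite{HZ18,CL21}. Liu and Lu \cite{LL22} studied $p=0$, using numerical estimates for $q=4$. The classification for general $(p,q)$ is due to Li and Wan \cite{LW22}. Their proof rests on the monotonicity lemma of \cite{And03}, three duality relations, monotonicity in $p$ and $q$, asymptotic expansions, and an existence theorem from \cite{CCL21}.

Recently Tao \cite{Tao26} found the exact number of solutions for all $(p,q)$. He takes the limits, the dualities and the monotonicity in $p$ and $q$ from \cite{LW22}. He then determines the shape of the period function by means of the Laplace transform and a coupled system of differential identities.

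In this paper we prove the theorem of Li and Wan by calculus alone, using none of the results above. We call the pairs $(p,q)=(1,2),\ (-2,-1),\ (-2,2)$ \emph{exceptional}. For $p<q$, put
\[
\Xi=\begin{cases}
2(q-p)/q,& 0\le p<q,\\
2,& p<0<q,\\
2(p-q)/p,& p<q\le0,
\end{cases}
\]
and consider the following regions of the half-plane $p<q$:
\[
\begin{array}{ll}
\text{(i)}\ \ p\le-2,\ q\ge2; &\qquad \text{(ii)}\ \ p\le-2,\ q\le\frac{2p}{2-p};\\[4pt]
\text{(iii)}\ \ q\ge2,\ p\ge\frac{2q}{2+q}; &\qquad \text{(iv)}\ \ p\ge-2,\ q\le2,\ q\ge\frac{2p}{2-p}.
\end{array}
\]

\begin{thm}\label{thm:emb}
Let $N$ be the number of embedded solutions of Eq.~\eqref{eq}, constants included.

\smallskip\noindent\textup{Case (1)}\quad $q-p\le0$. The only solution is $u\equiv1$ if $q<p$. The solutions are the positive constants if $q=p$.

\smallskip\noindent\textup{Case (2)}\quad $0<q-p\le1$.
\begin{itemize}
\item[$1^\circ$] For $(p,q)=(1,2)$ the solutions are $u=1+\lambda\cos(\theta-\theta_0)$, $0\le\lambda<1$.
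\item[$2^\circ$] For $(p,q)=(-2,-1)$ the solutions are
\[
u=\frac{\sqrt{1-\mu^2\sin^2(\theta-\theta_0)}-\mu\cos(\theta-\theta_0)}{1-\mu^2},\qquad 0\le\mu<1.
\]
\item[$3^\circ$] For the other pairs, $N=2$ if $q-p<1$, $q>2p$ and $2q>p$, and $N=1$ otherwise.
\end{itemize}

\noindent\textup{Case (3)}\quad $1<q-p\le4$.
\begin{itemize}
\item[$1^\circ$] For $(p,q)=(-2,2)$ the solutions are $u=\sqrt{\lambda^2\cos^2(\theta-\theta_0)+\lambda^{-2}\sin^2(\theta-\theta_0)}$, $\lambda>0$.
\item[$2^\circ$] For the other pairs, $N=2$ if $q<2p$ or $2q<p$, and $N=1$ otherwise.
\end{itemize}

\noindent\textup{Case (4)}\quad $(k-1)^2<q-p\le k^2$ for an integer $k\ge3$.
\begin{itemize}
\item[$1^\circ$] If $q<2p$ or $2q<p$, then $N=k$.
\item[$2^\circ$] If $q\ge2p$, $2q\ge p$ and $-pq<q-p$, then $N\ge k-1$, with equality in the regions \textup{(ii)} and \textup{(iii)}.
\item[$3^\circ$] If $-pq\ge q-p$, then $N\ge k-2$, with equality in the region \textup{(i)}.
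\end{itemize}

Furthermore, let $p<q$ with $(p,q)$ not exceptional. Then a non-constant embedded solution has least period $2\pi/m$, so that its curve has $m$-fold symmetry, where either $m$ lies strictly between $\sqrt{q-p}$ and $\Xi$, or $m=\Xi=2<\sqrt{q-p}$.
\end{thm}

\begin{rem}
This is \cite[Theorem 1.2]{LW22} with its subcases merged and some of them sharpened; Section \ref{sec:dict} matches the two statements. The alternative $m=\Xi=2$ is missing from the last sentence of that theorem, but it cannot be dropped. For $(p,q)=(0,5)$, both theorems give a non-constant solution, and there is no integer strictly between $2$ and $\sqrt5$.
\end{rem}

\begin{rem}
Tao \cite{Tao26} shows that the lower bounds in Case (4) are always equalities. This is not part of the theorem of Li and Wan, and we do not reprove it.
\end{rem}

The same argument gives \cite[Theorem 1.3]{LW22}.

\begin{thm}\label{thm:imm}
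If $q\le p$ or $(p,q)$ is exceptional, then every immersed solution of Eq.~\eqref{eq} is embedded. Otherwise, let $m,n$ be coprime positive integers with $m/n$ strictly between $\sqrt{q-p}$ and $\Xi$. Then there is a non-constant immersed solution with total curvature $2\pi n$ and $m$ maxima. It is unique up to rotation in the regions \textup{(i)--(iv)}.
\end{thm}

As in \cite{AL86,And03,LW22}, we study a period function. Its parametrization by an energy $E$, the cubic differential equation for two inverse branches, and the substitution in Lemma \ref{lem:period} all appear, in another normalization, in \cite[Sections 2 and 3.2]{Tao26}. There the two branches are studied together, through their sum and difference.

Our main observation is that, after the cubic is centred, each branch can be treated on its own by the identity \eqref{key}. This covers the regions (i)--(iv) at once, without duality. The centring is the counterpart of the exponent $(2q-p)/3$ in the substitution of \cite{LW22}, which goes back to \cite{And03} for $q=2$. Deriving the monotonicity of a period from a convexity property is a classical idea, see \cite{Sch85,Chi87}, and \cite{Roj17} for the case $q=2$. Outside the four regions we need only three short estimates, Theorems \ref{thm:half}, \ref{thm:lower} and \ref{thm:upper}.

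Section \ref{sec:2} introduces the period function, and Section \ref{sec:3} gives its behavior for small and large $E$. Section \ref{sec:4} proves its monotonicity, and Section \ref{sec:5} bounds it from both sides. Theorems \ref{thm:emb} and \ref{thm:imm} are deduced in Section \ref{sec:6}.

\section{The period function}\label{sec:2}

In Sections \ref{sec:2}--\ref{sec:5} we assume that $\sigma:=q-p>0$. For a solution $u$ of \eqref{eq}, set
\[
\varphi=\arctan\frac{u_\theta}{u},\qquad 1+v=u^p(u_\theta^2+u^2)^{-\frac q2}=u^{-\sigma}\cos^q\varphi .
\]
Since $1+\varphi_\theta=u(u_{\theta\theta}+u)/(u_\theta^2+u^2)$, Eq.~\eqref{eq} says that $\varphi_\theta=v$. Differentiating $\log(1+v)$, we arrive at the system
\begin{equation}\label{sys}
\varphi_\theta=v,\qquad v_\theta=-Q(v)\tan\varphi,\qquad\text{where } Q(v)=(1+v)(\sigma+qv).
\end{equation}
Conversely, let $(\varphi,v)$ solve \eqref{sys} with $|\varphi|<\frac\pi2$ and $v>-1$. Then $u=\big(\cos^q\varphi/(1+v)\big)^{1/\sigma}$ satisfies $u_\theta/u=\tan\varphi$, and hence solves \eqref{eq}.

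Let $I\subset(-1,\infty)$ be the component of $\{Q>0\}$ containing $0$. If $u$ is periodic, then $v=\varphi_\theta$ vanishes somewhere. So $v$ stays in $I$, because the lines $Q(v)=0$ are invariant. On $(-\frac\pi2,\frac\pi2)\times I$ the system has the first integral
\[
E=G(v)-\log\cos\varphi,\qquad G(v)=\int_0^v\frac{s\,ds}{Q(s)} .
\]
The function $G$ decreases for $v<0$ and increases for $v>0$. It tends to $+\infty$ at both ends of $I$, since $Q$ vanishes at a finite end and $\deg Q\le2$. Thus the level $E=0$ is the only equilibrium, namely $u\equiv1$, and each level $E>0$ is a single periodic orbit, on which $\varphi$ vanishes twice.

Consequently, \emph{up to rotation, the non-constant periodic solutions of \eqref{eq} are parametrized by $E>0$, and each has one maximum per period.} We denote the least period by $2\Theta(E)$.

For $g>0$, let $v_-(g)<0<v_+(g)$ be the two solutions of $G(v)=g$. On the orbit, $|\varphi|\le\varphi_0:=\arccos e^{-E}$ and $d\theta=d\varphi/v$. By the symmetry $\varphi\mapsto-\varphi$,
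\begin{equation}\label{per0}
\Theta(E)=\int_0^{\varphi_0}\Big(\frac1{v_+(g)}-\frac1{v_-(g)}\Big)d\varphi,\qquad g=E+\log\cos\varphi .
\end{equation}

The integrand does not change if we add the same constant to $1/v_+$ and $1/v_-$. We use this freedom by setting
\[
y=\frac1v+\gamma,\qquad \gamma=\frac13\Big(1+\frac q\sigma\Big)=\frac{2q-p}{3(q-p)} .
\]
Then $Q(v)=\sigma v^3C(y)$, where
\begin{equation}\label{cubic}
C(y)=(y-\gamma)(y-\gamma+1)\Big(y-\gamma+\frac q\sigma\Big)=y^3-ay+b
\end{equation}
for some constants $a,b$. Indeed, by the choice of $\gamma$, the roots $r_1\le r_2\le r_3$ of $C$ sum to zero. They are not all equal, so $r_1<0<r_3$.

As $v$ moves from $0$ to an end of $I$, the variable $y$ moves from $\pm\infty$ to the nearest root of $C$. Hence $y_\pm(g)=1/v_\pm(g)+\gamma$ satisfy $y_+>r_3$ and $y_-<r_1$, with $y_+\to r_3$ and $y_-\to r_1$ as $g\to\infty$. Since $dg=v\,dv/Q(v)=-dy/(\sigma C(y))$, we have
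\begin{equation}\label{branch}
\frac{dy_\pm}{dg}=-\sigma C(y_\pm),\qquad\quad
\sigma g=\int_0^\infty\frac{ds}{\prod_{i=1}^3\big(s+|y_\pm-r_i|\big)} .
\end{equation}

\begin{lem}\label{lem:period}
Let $R_\pm(g)=|y_\pm(g)|\sqrt{1-e^{-2g}}$. Then
\begin{equation}\label{per}
\Theta(E)=\int_0^{\pi/2}(R_++R_-)(g)\,d\psi,\qquad\text{where } e^{2g}=1+(e^{2E}-1)\cos^2\psi .
\end{equation}
\end{lem}

\begin{proof}
The integrand in \eqref{per0} is $|y_+|+|y_-|$, and $e^{g}=\cos\varphi/\cos\varphi_0$. Substitute $\sin\varphi=\sin\varphi_0\sin\psi$. Then $\cos^2\varphi-\cos^2\varphi_0=\sin^2\varphi_0\cos^2\psi$. This gives $d\varphi=\sqrt{1-e^{-2g}}\,d\psi$ and $e^{2g}=1+\tan^2\varphi_0\cos^2\psi$.
\end{proof}

\section{Special values and asymptotic behaviors}\label{sec:3}

We first read off $\Xi$ and the regions (i)--(iv) from the cubic. Put
\[
A=\sigma C'(r_1),\qquad B=\sigma C'(r_3).
\]

\begin{lem}\label{lem:cubic}
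The following statements hold.
\begin{itemize}
\item[(a)] $r_3-r_1=2/\Xi$. Moreover $\Xi\le2$, with equality exactly when $p\le0\le q$.
\item[(b)] $A,B\ge2$ exactly in the regions \textup{(i)--(iii)}, and $A,B\le2$ exactly in the region \textup{(iv)}. We have $A=B=2$ exactly for the exceptional pairs.
\item[(c)] If $q\ge2p$ and $2q\ge p$, then $\Xi\ge1$ and $A,B\le2\sigma$; here $\Xi=1$ exactly when $q=2p$ or $2q=p$. If $q<2p$ or $2q<p$, then $\Xi<1$ and $A,B>2\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t=p/\sigma$, so that $q/\sigma=t+1$. By \eqref{cubic}, $r_3-r_1$ is the diameter of the set $\{0,1,t+1\}$. This gives (a).

The values of $\sigma C'$ at the three roots in \eqref{cubic} are
\[
q=\sigma(t+1),\qquad -p=-\sigma t,\qquad \frac{pq}{q-p}=\sigma t(t+1).
\]
Since $C'(r_2)\le0$ and $A,B\ge0$, the numbers $A,B$ are the two largest of these, and the remaining one is not positive. Each of (i), (ii), (iii) says that a particular two of the three numbers are at least $2$, and (iv) says that all three are at most $2$. Setting two of them equal to $2$ gives the exceptional pairs. This proves (b).

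The conditions $q\ge2p$ and $2q\ge p$ mean $t\le1$ and $t\ge-2$. If both hold, then the diameter above and the numbers $t+1$, $-t$, $t(t+1)$ are all at most $2$, and the diameter equals $2$ exactly for $t=1,-2$. If one fails, then the diameter and two of these numbers exceed $2$. This proves (c).
\end{proof}

\begin{thm}\label{thm:limits}
The function $\Theta$ is continuous on $(0,\infty)$, and
\[
\lim_{E\to0}\Theta(E)=\frac{\pi}{\sqrt\sigma},\qquad \lim_{E\to\infty}\Theta(E)=\frac{\pi}{\Xi}.
\]
\end{thm}

\begin{proof}
As $g\to0$, \eqref{branch} gives $\sigma g\sim1/(2y_\pm^2)$, so $R_\pm\to1/\sqrt\sigma$. As $g\to\infty$, we have $R_++R_-\to r_3-r_1=2/\Xi$. Thus $R_++R_-$ is bounded and continuous, and dominated convergence applies to \eqref{per}.
\end{proof}

\begin{thm}\label{thm:half}
If $p\le0\le q$ and $-pq<\sigma$, then $\Theta(E)>\frac\pi2$ for all large $E$.
\end{thm}

\begin{proof}
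Put $\alpha=q/\sigma\in[0,1]$ and $\omega=-pq/\sigma=\sigma\alpha(1-\alpha)\in[0,1)$. Here $I=(-1,\infty)$ and $Q=\sigma(1+v)(1+\alpha v)$. Comparing logarithmic derivatives, we find $e^{\omega G}=(1+\alpha v)(1+v)^{-\alpha}$, that is,
\[
\frac{e^{\omega G(v)}}{Q(v)}=\frac1\sigma(1+v)^{-1-\alpha}.
\]
Let
\[
F(g)=\frac1{v_+}-\frac1{v_-}-1=\frac1{v_+}+\frac{1+v_-}{|v_-|}>0 .
\]
Using $dg=v\,dv/Q$ on each branch, we obtain
\[
\int_0^\infty e^{\omega g}F\,dg=\frac1\sigma\int_0^\infty(1+v)^{-1-\alpha}dv+\frac1\sigma\int_{-1}^0(1+v)^{-\alpha}dv=\frac1\omega\in(1,+\infty].
\]
By \eqref{per0}, $\Theta-\frac\pi2=\int_0^{\varphi_0}F\,d\varphi-\arcsin e^{-E}$. Since $\cos\varphi=e^{g-E}$, we have $|d\varphi/dg|\ge e^{g-E}\ge e^{\omega g-E}$. Therefore
\[
e^E\Big(\Theta(E)-\frac\pi2\Big)\ge\int_0^Ee^{\omega g}F\,dg-e^E\arcsin e^{-E},
\]
and the right side tends to $\frac1\omega-1>0$ as $E\to\infty$.
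\end{proof}

\section{Monotonicity in $E$}\label{sec:4}

\begin{thm}\label{thm:mono}
The function $\Theta$ is constant if $(p,q)$ is exceptional. Otherwise it is strictly increasing in the regions \textup{(i)--(iii)} and strictly decreasing in the region \textup{(iv)}.
\end{thm}

\begin{proof}
Let $y$ be either $y_+$ or $y_-$, and let $R$ be the corresponding $R_\pm$. Regard $Z=y^{-2}$ as a function of $x=1-e^{-2g}\in(0,1)$. Then $Z(0+)=0$ and $R^{-2}=Z/x$. By \eqref{branch} and \eqref{cubic},
\begin{equation}\label{key}
\begin{gathered}
\frac{dZ}{dx}=\sigma e^{2g}\,\frac{C(y)}{y^3}>0,\qquad \frac{d}{dg}\log\frac{dZ}{dx}=2-\Lambda,\\
\text{where}\quad \Lambda=\sigma\Big(C'(y)-\frac{3C(y)}{y}\Big)=\sigma\Big(2a-\frac{3b}{y}\Big).
\end{gathered}
\end{equation}
Thus $\Lambda$ is an affine function of $1/y$. On both branches $1/y$ lies in the open interval $(1/r_1,1/r_3)$. At the ends of this interval $C$ vanishes, so $\Lambda$ takes the values $A$ and $B$ there.

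Suppose that $A,B\ge2$, not both equal to $2$. Then $\Lambda>2$, so $Z$ is strictly concave in $x$. Hence $Z/x$ is strictly decreasing, and $R$ is strictly increasing. In \eqref{per}, $g$ is strictly increasing in $E$ for each $\psi<\frac\pi2$, so $\Theta$ is strictly increasing.

In the same way, if $A,B\le2$, not both equal to $2$, then $Z$ is strictly convex and $\Theta$ is strictly decreasing. If $A=B=2$, then $Z$ is linear and $\Theta$ is constant. Lemma \ref{lem:cubic}(b) completes the proof.
\end{proof}

\section{Lower and upper bounds}\label{sec:5}

\begin{thm}\label{thm:lower}
If $(p,q)$ is not exceptional, then $\Theta(E)>\min\{\pi/\sqrt\sigma,\ \pi/\Xi\}$ for all $E>0$.
\end{thm}

\begin{proof}
Put $\rho=\frac12(r_3-r_1)=1/\Xi$ and $\ell=\frac12(y_+-y_-)>\rho$. For $i=1,2,3$, the arithmetic mean of $|y_+-r_i|$ and $|y_--r_{4-i}|$ is $\ell+\rho$, $\ell$, $\ell-\rho$, respectively. Let $P_\pm=\prod_i(s+|y_\pm-r_i|)$. The arithmetic-geometric mean inequality gives
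\[
\frac12\Big(\frac1{P_+}+\frac1{P_-}\Big)\ge\frac1{\sqrt{P_+P_-}}\ge\frac1{(s+\ell+\rho)(s+\ell)(s+\ell-\rho)} .
\]
Integrating over $s>0$ and using \eqref{branch}, we get $\sigma g\ge-\frac1{2\rho^2}\log(1-\rho^2/\ell^2)$. Hence
\begin{equation}\label{low}
\frac{\rho^2}{\ell^2}\le1-e^{-2\sigma\rho^2g}\le\max\{1,\sigma\rho^2\}\,(1-e^{-2g}),
\end{equation}
where for $\sigma\rho^2>1$ the second step is Bernoulli's inequality.

Equality in the second step of \eqref{low} requires $\sigma\rho^2=1$. Equality in the first requires $y_+-r_i=r_{4-i}-y_-$ for all $i$, so $r_1+r_3=2r_2$ and $C=y(y^2-\rho^2)$. Together these would give $A=B=2\sigma\rho^2=2$, which is excluded. Therefore
\[
R_++R_-=2\ell\sqrt{1-e^{-2g}}>2\min\{\rho,1/\sqrt\sigma\},
\]
and the claim follows from \eqref{per}.
\end{proof}

\begin{thm}\label{thm:upper}
If $(p,q)$ is not exceptional, $\sigma\ge1$ and $\Xi\ge1$, then $\Theta(E)<\pi$ for all $E>0$.
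\end{thm}

\begin{proof}
If $\sigma=1$, then $A,B\le2$ by Lemma \ref{lem:cubic}(c). By Theorems \ref{thm:limits} and \ref{thm:mono}, $\Theta$ decreases strictly from $\pi$. For an exceptional pair with $\sigma=1$, the same theorems give $\Theta\equiv\pi$.

If $\sigma>1$, mark with a tilde the objects belonging to $(p/\sigma,q/\sigma)$. This pair has $\tilde\sigma=1$, the same cubic and the same $\Xi$. By \eqref{branch}, $|y_\pm(g)|=|\tilde y_\pm(\sigma g)|<|\tilde y_\pm(g)|$. So \eqref{per} gives $\Theta<\tilde\Theta\le\pi$.
\end{proof}

\section{Proofs of Theorem \ref{thm:emb} and Theorem \ref{thm:imm}}\label{sec:6}

\subsection{Case (1) and the exceptional pairs}\label{sec:easy}
Let $u$ be any periodic solution of \eqref{eq}. At a maximum point the equation gives $u^{q-p}\ge1$, and at a minimum point it gives $u^{q-p}\le1$. If $q<p$, this forces $u\equiv1$. If $q=p$, then at a critical point $u$ has the same initial data as a constant solution, so $u$ is constant.

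For $(p,q)=(1,2)$ the equation is $u_{\theta\theta}+u=1$, whose positive solutions are those listed.

For $(-2,-1)$ it says that the curve with radial function $1/u$ has curvature $1$. So this curve is a unit circle around the origin, that is, $1/u=\mu\cos(\theta-\theta_0)+\sqrt{1-\mu^2\sin^2(\theta-\theta_0)}$ with $0\le\mu<1$. This is the stated formula.

For $(-2,2)$ the equation is $u^3(u_{\theta\theta}+u)=1$. The listed functions solve it and realize all initial data $u(\theta_0)=\lambda$, $u_\theta(\theta_0)=0$, so there are no other periodic solutions.

\subsection{The possible periods}
From now on let $p<q$, with $(p,q)$ not exceptional. By Section \ref{sec:2}, $N-1$ is the number of $E>0$ such that $\Theta(E)=\pi/m$ for some integer $m\ge1$. Call a number \emph{intermediate} if it lies strictly between $\sqrt\sigma$ and $\Xi$.

By Theorem \ref{thm:limits}, every intermediate integer $m$ occurs. In the regions (i)--(iv) it occurs exactly once, and no other $m$ occurs, by Theorem \ref{thm:mono}.

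In general, suppose that $m$ occurs and is not intermediate. Theorem \ref{thm:lower} gives $m<\max\{\sqrt\sigma,\Xi\}$, so $m\le\min\{\sqrt\sigma,\Xi\}$. Theorem \ref{thm:upper} excludes $m=1$. Since $\Xi\le2$, we must have $m=\Xi=2<\sqrt\sigma$. This proves the last assertion of Theorem \ref{thm:emb}.

\subsection{Cases (2) and (3): $0<q-p\le4$}
Here only intermediate integers occur. Both $\sqrt\sigma$ and $\Xi$ are at most $2$, so the only candidate is $m=1$. It is intermediate exactly when $\sigma<1<\Xi$ or $\Xi<1<\sigma$. By Lemma \ref{lem:cubic}(c), these are the conditions for $N=2$ in Cases (2) and (3). The same lemma gives $A,B\le2\sigma<2$ in the first situation and $A,B>2\sigma>2$ in the second. In both, $\Theta$ is strictly monotone, so $N=2$. In all other situations $N=1$.

\subsection{Case (4): $q-p>4$}
Now the intermediate integers are those with $\Xi<m\le k-1$.

If $\Xi<1$, there are $k-1$ of them, and $A,B>2\sigma>2$. So $\Theta$ is strictly increasing and $N=k$.

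If $1\le\Xi<2$, then $pq>0$ and there are $k-2$ of them. So $N\ge k-1$, with equality in the regions (ii) and (iii).

If $\Xi=2$, that is, $p\le0\le q$, there are $k-3$ of them. So $N\ge k-2$, with equality in the region (i). Suppose in addition that $-pq<\sigma$. Then $\Theta<\frac\pi2$ for small $E$ by Theorem \ref{thm:limits}, and $\Theta>\frac\pi2$ for large $E$ by Theorem \ref{thm:half}. Hence $m=2$ occurs as well, and $N\ge k-1$.

Since $pq>0$ in the regions (ii) and (iii), these three situations give $1^\circ$--$3^\circ$. The proof of Theorem \ref{thm:emb} is complete. \qed

\begin{proof}[Proof of Theorem \ref{thm:imm}]
The first assertion was shown in Section \ref{sec:easy}, where only periodicity was assumed. For coprime $m$ and $n$, the solution with energy $E$ has total curvature $2\pi n$ and $m$ maxima if and only if $\Theta(E)=\pi n/m$. If $m/n$ is intermediate, such an $E$ exists by Theorem \ref{thm:limits}. It is unique in the regions (i)--(iv) by Theorem \ref{thm:mono}.
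\end{proof}

\subsection{The subcases of Li and Wan}\label{sec:dict}
Case (1) and the exceptional pairs are stated as in \cite[Theorem 1.2]{LW22}. The other subcases of that theorem follow from Theorem \ref{thm:emb} as shown below.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Subcases in \cite{LW22} & Conclusion & Part of Theorem \ref{thm:emb}\\ \hline
(2) $3^\circ,4^\circ,5^\circ$ & $N=1$ & (2) $3^\circ$\\
(2) $6^\circ$ & $N=2$ & (2) $3^\circ$\\
(3) $2^\circ$, $3.1^\circ$--$3.5^\circ$ & $N=1$ & (3) $2^\circ$\\
(3) $4^\circ,5^\circ$ & $N=2$ & (3) $2^\circ$\\
(4) $1^\circ$ & $N=k-2$ & (4) $3^\circ$, region (i)\\
(4) $2^\circ,6^\circ$ & $N\ge k-2$ & (4) $1^\circ$--$3^\circ$\\
(4) $2.1^\circ,3^\circ,6.1^\circ,7^\circ$ & $N\ge k-1$ & (4) $1^\circ,2^\circ$\\
(4) $4^\circ,8^\circ$ & $N=k-1$ & (4) $2^\circ$, regions (iii), (ii)\\
(4) $5^\circ,9^\circ$ & $N=k$ & (4) $1^\circ$
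\end{tabular}
\end{center}

Only the row with $N\ge k-1$ needs a comment. Its four subcases assume, respectively, $q\ge2$ and $p>\frac q{1-q}$; $q\ge2$ and $p>-1$; $p\le-2$ and $q<\frac p{1+p}$; $p\le-2$ and $q<1$. Each of these implies $-pq<q-p$. In Subcases (3) $3.3^\circ$ and $3.5^\circ$, the statement in \cite{LW22} is only that a non-constant solution would be $\pi$-periodic. The table shows that there is none, in agreement with \cite{Tao26}.

\end{document}
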